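# A short proof of Spielberg's theorem on graph-based models for Kirchberg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spielberg glued products of directed graphs along a connecting graph. He proved that the resulting generators and relations define a UCT Kirchberg algebra whose K-theory is the direct sum of the K-theories of the products. We give a short proof that treats all ranks and any countable number of products at once. It uses no groupoid, no topology on paths and no finite-dimensional approximation. The main idea is to grade the algebra only by the edges that leave a product graph, so that each product algebra can be handled as a single simple coefficient algebra.

## 1. The theorem

Graphs are countable. An edge $e$ has origin $o(e)$ and terminus $t(e)$. A *Toeplitz family* for a graph $E$ consists of mutually orthogonal projections $P_x$, and partial isometries $S_e$ with mutually orthogonal ranges, such that $S_e^*S_e=P_{t(e)}$ and $S_eS_e^*\le P_{o(e)}$. It is a *Cuntz–Krieger family* if also
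$$P_x=\sum_{o(e)=x}S_eS_e^* \tag{CK}$$
whenever $x$ emits a finite, nonzero number of edges. The universal Cuntz–Krieger family generates $\mathcal O(E)$.

**Blocks.** For each $i$ in a nonempty countable set, take strongly connected (irreducible) graphs $E_{i,1},\dots,E_{i,k_i}$, where $k_i\ge1$. In each $E_{i,j}$ fix a vertex $v_{i,j}$ that emits infinitely many edges. *Block $i$* has vertex set $\prod_jE_{i,j}^0$. Its edges of *direction $j$* are the tuples with an edge of $E_{i,j}$ in place $j$ and vertices elsewhere. Origins and termini are taken coordinatewise. Its *base vertex* is $u_i=(v_{i,1},\dots,v_{i,k_i})$.

**The connecting graph.** Let $D$ be a strongly connected graph with vertex set $\{u_i\}_i\sqcup V$. Assume that each $a\in V$ emits exactly three edges: two loops $\beta_a,\gamma_a$, and an edge $\delta_a$ ending at a base vertex. We call the edges of $D$ that start at a base vertex *exits*. Let $\Omega$ be the union of $D$ and the blocks.

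**The algebra.** Let $A$ be the universal C\*-algebra generated by elements $P_x$ and $S_y$, indexed by the vertices and edges of $\Omega$, with the following relations.

- **(R1)** The $P_x$ are mutually orthogonal projections.
- **(R2)** In block $i$, fixing vertices in all places but the $j$th gives a Cuntz–Krieger $E_{i,j}$-family.
- **(R3)** For edges $e,f$ of two different factors of a block, with fixed vertices in the remaining places,
$$S_{(o(e),f)}S_{(e,t(f))}=S_{(e,o(f))}S_{(t(e),f)},\qquad S_{(e,o(f))}^*S_{(o(e),f)}=S_{(t(e),f)}S_{(e,t(f))}^*.$$
- **(R4)** The generators indexed by $D$ form a Toeplitz family satisfying (CK) at each $a\in V$.
- **(R5)** $S_e^*S_y=0$ if $e$ is an edge of $D$ and $y$ is an edge of a block.

Let $B_i\subseteq A$ be the C\*-subalgebra generated by block $i$, and let $B$ be the one generated by all the blocks.

**Theorem.**

1. *$A$ is separable, nuclear, simple and purely infinite, and satisfies the UCT.*
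2. *The inclusion $B\subseteq A$ induces an isomorphism*
$$\bigoplus_iK_*\Big(\bigotimes_{j=1}^{k_i}\mathcal O(E_{i,j})\Big)\cong K_*(B)\xrightarrow{\ \cong\ }K_*(A).$$
3. *If $\Omega$ has infinitely many vertices, then $A$ is stable. Up to isomorphism it is then the only non-unital UCT Kirchberg algebra with these K-groups.*

Spielberg's main theorem [S, Theorem 4.8] is the following special case. The indices are $i=0,1,2,\dots$, all $k_i$ equal $k$, and consecutive base vertices are joined by copies of his four-vertex graph. His edges $\alpha$ and $\epsilon$ are our exits. The case of two blocks contains [S, Theorem 4.7].

We have made two conventions of [S] explicit. First, all vertex projections are orthogonal, as is understood in [S, Definition 3.3]. Second, uniqueness is among non-unital algebras. This is necessary because the unital corners of $A$ have the same K-groups.

## 2. Previous work and what is new

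To my knowledge, the only earlier proof is Spielberg's. It is written out for two blocks of rank two, with the remark that the general case is essentially identical. Brownlowe, Sims and Vittadello [BSV] identify the algebra with that of a generalised graph, and Clark, Fletcher and an Huef [CFH] use it to obtain unital models. Both papers rely on Spielberg's theorem. Other models of Kirchberg algebras, such as [Ka, W, ES, DPS], come from different constructions.

What is new here is the proof. It also allows varying ranks and any pattern of exits that keeps $D$ strongly connected. Let $C\subseteq A$ be generated by all the generators except the exits, so that
$$B\subseteq C\subseteq A.$$
Let $\sigma$ be the circle action on $A$ that multiplies $S_e$ by $z\in\mathbb T$ when $e$ is an exit, and fixes $C$. It exists because the relations are preserved. With these choices, the three long parts of [S] are replaced as follows.

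| In [S] | Here |
|---|---|
| The path space, its ring of cylinder sets, the groupoid, and groupoid criteria for simplicity and pure infiniteness (§2) | One compression formula (Lemma 2) |
| The AF core, four kinds of minimal projections, and a uniqueness theorem (§3) | One separation property (Lemma 4) and one filtration (Proposition 5) |
| Comparison of two AF cores in $K_0$ and two Pimsner–Voiculescu sequences (§4) | The same filtration, one Pimsner–Voiculescu sequence, and $K_*(\mathcal O_2)=0$ (Lemma 3) |

Several ideas are borrowed. Spielberg observed that $D$ behaves like "a bit of $\mathcal O_2$", and Lemma 3 turns this into an extension. The inclusion $C\subseteq A$ turns out to be that of a coefficient algebra in a Toeplitz–Pimsner algebra. Proposition 5 is thus an instance of theorems of Pimsner [Pi] and Fowler–Raeburn [FR], and its filtration is similar to Kumjian's [Ku, §1]. We prove it directly and use none of those theorems. The compression argument goes back to Cuntz [C1], and is a form of excision of a state [AAP].

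### Standard facts used

Ideals are closed and two-sided, and $0$ counts as a proper ideal. We write $[Y]$ for the closed linear span of $Y$. A *K-isomorphism* is a homomorphism inducing isomorphisms on $K_0$ and $K_1$. Let $\mathcal N$ be the class of separable nuclear C\*-algebras satisfying the UCT. Besides continuity and the six-term sequence of K-theory, we use the following facts.

**(F1)** $\mathcal N$ is closed under stable isomorphism, extensions, countable inductive limits, tensor products and crossed products by $\mathbb Z$ [Bl, §22.3].

**(F2)** A full hereditary subalgebra of a separable C\*-algebra is stably isomorphic to it, and the inclusion is a K-isomorphism [Br, Bl].

**(F3)** If $E$ is strongly connected and has an infinite emitter, then $\mathcal O(E)$ is simple and lies in $\mathcal N$ [DT1, Ra]. Minimal tensor products of simple C\*-algebras are simple [T]. The algebra $\mathcal O_2$ is simple, lies in $\mathcal N$ and has zero K-theory [C1, C2].

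**(F4)** For a circle action on $A$ with spectral subspaces $A_d$, the regular representation naturally identifies $A\rtimes\mathbb T$ with
$$[A_{m-n}\otimes\theta_{mn}:m,n\in\mathbb Z]\subseteq A\otimes\mathcal K,$$
where the $\theta_{mn}$ are the matrix units of $\mathcal K=\mathcal K(\ell^2\mathbb Z)$. Takai duality gives a natural isomorphism $A\rtimes\mathbb T\rtimes\mathbb Z\cong A\otimes\mathcal K$. By the Pimsner–Voiculescu sequence and the five lemma, a $\mathbb Z$-equivariant K-isomorphism induces a K-isomorphism of crossed products [Bl, §10].

**(F5)** A non-unital Kirchberg algebra is stable [Z]. Stable UCT Kirchberg algebras are classified by $(K_0,K_1)$ (Kirchberg and Phillips; see [Ph, Rø]). As in [S], this is needed only for uniqueness.

## 3. The blocks and a compression formula

A *path* is a vertex or a composable string $\mu=y_1\cdots y_r$ of edges of $\Omega$. Put $S_\mu=S_{y_1}\cdots S_{y_r}$, and $S_x=P_x$ for a vertex $x$.

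For distinct edges $y,y'$, the relations give $S_y^*S_{y'}=0$, with one exception. If $y,y'$ are block edges with the same origin and different directions, then (R3) gives $S_y^*S_{y'}=S_gS_h^*$ for edges $g,h$ of that block. So in any word we can move all adjoints to the right without introducing exits. Hence
$$A=[S_\mu S_\nu^*:t(\mu)=t(\nu)],\qquad C=[S_\mu S_\nu^*:t(\mu)=t(\nu),\ \mu,\nu\text{ exit-free}].\tag{1}$$

Every $P_x$ is full in $A$, because $P_{t(\mu)}=S_\mu^*P_{o(\mu)}S_\mu$ and $\Omega$ is strongly connected.

**Lemma 1.** *Every $P_x$ is nonzero, $B=\bigoplus_iB_i$, and $B_i\cong\bigotimes_j\mathcal O(E_{i,j})$. In particular, each $B_i$ is simple and $B\in\mathcal N$.*

*Proof.* We first represent the relations. Let $\mathcal O(E_{i,j})$ act on the $\ell^2$-space of finite paths ending at $v_{i,j}$. Here $P_x$ projects onto the paths starting at $x$, and $S_e$ prefixes $e$ when possible. Relation (CK) holds because the only path of length zero sits at an infinite emitter. Tensoring over $j$ represents block $i$ on a separable space $H_i$. This space has a unit vector $\xi_i$ that is fixed by $P_{u_i}$ and killed by $S_y^*$ for every edge $y$ of the block. Put
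$$H=\bigoplus_i(H_i\otimes\ell^2)\oplus\bigoplus_{a\in V}W_a,\qquad W_a=\ell^2,\qquad W_{u_i}=\xi_i\otimes\ell^2.$$
Let block $i$ act on $H_i\otimes\ell^2$ through the first factor, and let $P_a$ project onto $W_a$.

For each vertex $x$ of $D$, choose mutually orthogonal infinite-dimensional subspaces $W_e\subseteq W_x$, indexed by the edges of $D$ with origin $x$. If $x\in V$, choose them with sum $W_x$. Let $S_e$ be a partial isometry from $P_{t(e)}H$ onto $W_e$. Then (R1)–(R5) hold and all the $P_x$ are nonzero.

The $B_i$ are mutually orthogonal by (R1). To identify $B_i$, represent $A$ faithfully. For a vertex or edge $g$ of $E_{i,j}$, let $\tilde S_g$ be the strong sum of the generators of block $i$ with $g$ in place $j$ and vertices elsewhere. By (R1) and (R2), these sums are orthogonal and form a Cuntz–Krieger $E_{i,j}$-family.

For edges $e,f$ of different factors, summing (R3) over the remaining places gives
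$$\tilde S_f\tilde S_e=\tilde S_e\tilde S_f,\qquad \tilde S_e^*\tilde S_f=\tilde S_f\tilde S_e^*.$$
Every vertex receives an edge, so the $k_i$ families generate commuting C\*-algebras. By nuclearity they define a representation of $\bigotimes_j\mathcal O(E_{i,j})$. The elementary tensors corresponding to the vertices and edges of the block generate this algebra, and they map to the generators of $B_i$. So the image is $B_i\neq0$, and the map is injective by (F3). ∎

Write $p_i=P_{u_i}$.

**Lemma 2.** *For each $i$ there are a state $\omega_i$ on $A$ and elements $w_1,w_2,\ldots\in p_iB_ip_i$ such that $w_m^*w_n=\delta_{mn}p_i$ and*
$$\lim_n\|w_n^*xw_n-\omega_i(x)p_i\|=0\qquad(x\in A).\tag{2}$$
*The state $\omega_i$ is $\sigma$-invariant and $\omega_i(p_i)=1$. It vanishes on $S_yA$ for every edge $y$, and on every proper ideal of $A$.*

*Proof.* In each $E_{i,j}$ choose paths $\lambda_{j,1},\lambda_{j,2},\dots$ from $v_{i,j}$ to itself with distinct first edges. Put $w_n=\bigotimes_jS_{\lambda_{j,n}}$. Then $w_m^*w_n=\delta_{mn}p_i$.

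For each edge $y$ of $\Omega$, we have $w_n^*S_y=0$ for all but at most one $n$. For edges of block $i$ this holds because the first edges are distinct. For other edges it follows from (R1) and (R5).

Thus $w_n^*S_\mu S_\nu^*w_n$ is eventually zero, unless $\mu=\nu=u_i$, in which case it equals $p_i$. The maps $x\mapsto w_n^*xw_n$ are positive contractions. By (1) they converge pointwise in norm to a positive contraction $A\to\mathbb Cp_i$ fixing $p_i$. This defines the state $\omega_i$ and shows that $\omega_i(S_yA)=0$. The state is invariant because $\sigma$ fixes $w_n$ and $p_i$.

If $x$ lies in a proper ideal, then so does $\omega_i(x)p_i$, by (2). Since $p_i$ is full, $\omega_i(x)=0$. ∎

## 4. From $B$ to $C$

**Lemma 3.** *We have $C\in\mathcal N$, and $B\subseteq C$ is a K-isomorphism. Every nonzero ideal of $C$ contains some $p_i$.*

*Proof.* Let $b\in B$ and let $\mu$ be exit-free. If $bS_\mu\ne0$, then $\mu$ starts in a block. It therefore stays in that block, and $S_\mu\in B$. By (1),
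$$[BC]=[bS_\nu^*:b\in B,\ \nu\text{ exit-free and ending in a block}].\tag{3}$$
The same observation applied to $\nu$ gives $BCB\subseteq B$. So $B$ is a full hereditary subalgebra of the ideal $J=[CBC]$ of $C$.

Fix $a\in V$. A path $\nu$ as in (3) is not an initial segment of $\beta_a\beta_a\cdots$, so $S_\nu^*S_{\beta_a}^n=0$ for large $n$. Hence
$$\|xS_{\beta_a}^n\|\to0\qquad(x\in J).\tag{4}$$
In particular $P_a\notin J$. On the other hand, $S_{\delta_a}=S_{\delta_a}P_{t(\delta_a)}\in J$. Modulo $J$, the elements $S_{\beta_a},S_{\gamma_a}$ therefore satisfy the relations of $\mathcal O_2$, with nonzero unit $P_a$. These copies of $\mathcal O_2$ are orthogonal and generate the quotient, so
$$C/J\cong\bigoplus_{a\in V}\mathcal O_2.$$
The first assertion now follows from (F1)–(F3) and the six-term sequence.

Let $Q$ be an ideal of $C$ containing no $p_i$. The $B_i$ are simple, so $BQB\subseteq Q\cap B=0$. Hence $QB=0$, and so $QJ=0$.

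Suppose $Q\not\subseteq J$. Then its image in $C/J$ contains a summand, so $P_a=q+x$ for some $a\in V$, $q\in Q$ and $x\in J$. Multiply on the right by $S_{\beta_a}^nS_{\delta_a}$, which lies in $J$ and has norm one. By (4),
$$S_{\beta_a}^nS_{\delta_a}=xS_{\beta_a}^nS_{\delta_a}\to0,$$
a contradiction. Thus $Q\subseteq J$, and $QJ=0$ forces $Q=0$. ∎

## 5. From $C$ to $A$

Let $X=[CS_eC:e\text{ an exit}]$. This is a $C$-bimodule, $X=[XC]$, and $X$ contains $S_e$ for every exit $e$.

**Lemma 4.** *We have $X^*X\subseteq C$. For every proper ideal $I$ of $A$,*
$$C\cap\overline{I+[XA]}=0.$$

*Proof.* Let $e,f$ be exits. If $\nu$ is exit-free, then $S_\nu^*S_e=0$ unless $\nu$ is the vertex $o(e)$. By (1), it follows that $S_f^*CS_e\subseteq\mathbb CP_{t(e)}$, which gives $X^*X\subseteq C$.

It also follows that $CS_e$ lies in the closed span of the elements $S_{\mu e}$. By Lemma 2, every $\omega_i$ therefore vanishes on $\overline{I+[XA]}$. This space is a closed $C$-bimodule, so its intersection with $C$ is an ideal of $C$. That ideal contains no $p_i$, since $\omega_i(p_i)=1$. By Lemma 3 it is zero. ∎

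**Proposition 5.** *We have $A\in\mathcal N$, and $C\subseteq A$ is a K-isomorphism. The only proper $\sigma$-invariant ideal of $A$ is $0$.*

*Proof.* Put $X^0=C$ and $X^{r+1}=[XX^r]$. By Lemma 4, $(X^r)^*X^s\subseteq X^{s-r}$ for $r\le s$. Hence $[X^r(X^s)^*:r,s\ge0]$ is a C\*-algebra containing the generators, so it equals $A$. The spectral subspaces of $\sigma$ are therefore $A_d=[X^r(X^s)^*:r-s=d]$.

*Step 1: a filtration.* In the model (F4) of $\hat A=A\rtimes_\sigma\mathbb T$, define for $n\in\mathbb Z$
$$F_n=[X^r\otimes\theta_{n+r,n}:r\ge0],\qquad L_n=[F_nF_n^*]=[X^r(X^s)^*\otimes\theta_{n+r,n+s}:r,s\ge0].$$
The $L_n$ together span a dense subspace of $\hat A$. For $j\le n$, matrix multiplication gives
$$F_n^*F_j\subseteq X^{n-j}\otimes\theta_{nj},\qquad\text{and hence}\qquad L_nF_j\subseteq F_j,\quad L_nL_j\subseteq L_j.\tag{5}$$
So $L_n$ is a C\*-algebra. Its $(n,n)$ corner is $C\otimes\theta_{nn}$. This corner is full, because $F_n=[F_n(C\otimes\theta_{nn})]\subseteq L_n$.

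For $m\le n$ put $R_{m,n}=L_m+\dots+L_n$. The sum of an ideal and a C\*-subalgebra is closed. So, by (5) and induction, $R_{m,n}$ is a C\*-algebra, and it contains $R_{m,n-1}$ as an ideal when $m<n$. The increasing union of the $R_{-n,n}$ is dense in $\hat A$.

*Step 2: independence of the layers.* We claim that for every proper ideal $I$ of $A$,
$$x_j\in L_j,\quad x_m+\dots+x_n\in I\otimes\mathcal K\quad\Longrightarrow\quad x_m=\dots=x_n=0.\tag{6}$$
Take $\xi,\eta\in F_n$. By (5), $\xi^*x_n\eta=c\otimes\theta_{nn}$ for some $c\in C$, while $\xi^*x_j\eta\in[XA]\otimes\theta_{nn}$ for $j<n$. The sum of all these terms lies in $I\otimes\theta_{nn}$. So $c\in I+[XA]$, and $c=0$ by Lemma 4.

Thus $F_n^*x_nF_n=0$. This gives $L_nx_nL_n=0$, and so $x_n=0$. Repeating the argument with $n-1,\dots,m$ proves (6).

*Step 3: nuclearity, the UCT and K-theory.* Put $C_{m,n}=\bigoplus_{j=m}^nC\otimes\theta_{jj}$. By (6) with $I=0$, for $m<n$ we have a commuting diagram with exact rows, whose vertical maps are inclusions:
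$$\begin{array}{ccccccccc}
0&\to&C_{m,n-1}&\to&C_{m,n}&\to&C\otimes\theta_{nn}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&R_{m,n-1}&\to&R_{m,n}&\to&L_n&\to&0.
\end{array}$$
By Lemma 3 and (F2), each $L_n$ lies in $\mathcal N$ and each $C\otimes\theta_{nn}\subseteq L_n$ is a K-isomorphism. By induction on $n-m$ and the five lemma, $R_{m,n}\in\mathcal N$ and $C_{m,n}\subseteq R_{m,n}$ is a K-isomorphism.

Passing to the limit, $\hat A\in\mathcal N$, and the inclusion
$$C\rtimes\mathbb T=\bigoplus_{n\in\mathbb Z}C\otimes\theta_{nn}\subseteq\hat A$$
is a K-isomorphism. Now take crossed products by the dual action. By (F1) and (F4), $A\in\mathcal N$ and $C\subseteq A$ is a K-isomorphism.

*Step 4: invariant ideals.* Let $I$ be a proper invariant ideal. By (6), the ideal $\hat A\cap(I\otimes\mathcal K)$ of $\hat A$ meets every $R_{-n,n}$ trivially, so it is zero. Let $0\le x\in I$. Its average $\bar x=\int_{\mathbb T}\sigma_z(x)\,dz$ lies in $I\cap A_0$. So $\bar x\otimes\theta_{00}\in\hat A\cap(I\otimes\mathcal K)=0$. Averaging is faithful, so $x=0$. ∎

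## 6. Proof of the theorem

Lemmas 1 and 3 and Proposition 5 give part 2, and show that $A\in\mathcal N$.

Fix $i$, write $p=p_i$ and $\omega=\omega_i$, and take $w_n$ from Lemma 2. The projection $p$ is full. It is also infinite, since $w_1w_1^*$ and $w_2w_2^*$ are orthogonal subprojections of $p$ that are equivalent to $p$.

The kernel of the GNS representation of $\omega$ is a proper $\sigma$-invariant ideal, so it is zero by Proposition 5. Given a nonzero positive $x\in A$, we can therefore choose $y\in A$ with $\omega(y^*xy)=1$. By (2), the positive element $h=w_n^*y^*xyw_n$ is invertible in $pAp$ for some $n$. Put $T=x^{1/2}yw_nh^{-1/2}$. Then
$$T^*T=p,\qquad TT^*\in\overline{xAx}.$$
So every nonzero hereditary subalgebra of $A$ contains a projection that is infinite and full in $A$. Thus $A$ is simple and purely infinite, which completes part 1.

The finite sums of vertex projections form an approximate unit for $A$. If there are infinitely many vertices, none of these sums is a unit, so $A$ is non-unital. Part 3 follows from (F5). ∎

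## 7. Two consequences

The full and reduced groupoid algebras of [S] are, by their construction, nonzero quotients of the corresponding algebra $A$. Since $A$ is simple, both are isomorphic to $A$. This recovers [S, Corollary 3.19].

The theorem also gives the realisation result that motivated [S]. Graphs with prescribed K-theory are known (see [Sz], and the account of Spielberg's graphs in [CFH]). We include a construction for completeness.

**Corollary 6 (Spielberg).** *Every non-unital UCT Kirchberg algebra is isomorphic to an algebra $A$ as in [S, Theorem 4.8] with $k=2$.*

*Proof.* By [DT2], $K_0(\mathcal O(E))$ and $K_1(\mathcal O(E))$ are the cokernel and kernel of the map
$$\partial x=\sum_{o(e)=x}t(e)-x.$$
Its domain is the free abelian group on the vertices where (CK) is imposed, and its codomain is the free abelian group on all vertices.

Let $G$ be a countable abelian group, and let $G'$ be $0$ or $\mathbb Z$. Choose a surjection $\bigoplus_{s\ge0}\mathbb Zx_s\to G$ whose kernel has infinite rank. That kernel is free, so there is a map
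$$M:\bigoplus_{n\ge1}\mathbb Zx_n\to\bigoplus_{s\ge0}\mathbb Zx_s,\qquad Mx_n=\sum_sM_{sn}x_s,$$
with cokernel $G$ and kernel isomorphic to $G'$. Define a graph $E(G,G')$ with vertices $x_s,y_s$ for $s\ge0$ as follows.

- The vertex $x_0$ emits one edge to every vertex.
- Each $y_s$ emits two loops and one edge to $x_s$.
- For $n\ge1$, the vertex $x_n$ emits a loop and one edge to each of $x_0$ and $y_0$. For each $s$ it emits $|M_{sn}|$ further edges, to $x_s$ if $M_{sn}>0$ and to $y_s$ otherwise.

This graph is strongly connected, and $x_0$ is its only infinite emitter. We have $\partial y_s=x_s+y_s$, and $\partial x_n\equiv Mx_n$ modulo the span of these independent elements. So its K-groups are $(G,G')$.

Given countable abelian groups $G_0,G_1$, take the first two blocks to be $E(G_0,0)\times E(\mathbb Z,0)$ and $E(G_1,0)\times E(0,\mathbb Z)$. Take all other blocks to be $E(0,0)\times E(0,0)$. In each block the second factor has free K-groups, so by the Künneth theorem [Bl, §23.1] the K-theory of the block is the graded tensor product of the K-theories of its factors. The theorem gives $K_*(A)\cong(G_0,G_1)$, and its uniqueness statement finishes the proof. ∎
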